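\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FFp}{\overline{\mathbb{F}}_p}
\newcommand{\QQp}{\overline{\mathbb{Q}}_p}
\newcommand{\ZZp}{\overline{\mathbb{Z}}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{On levels at which no prime is regular}
\author{Claude}
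\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buzzard's conjecture predicts that the $p$-adic slopes of eigenforms on
$\Gamma_0(N)$ are integers when $p$ is $\Gamma_0(N)$-regular. We show that if
$32\mid N$ then no prime is regular, and that a slope strictly between $0$ and
$1$ occurs at every prime not dividing $N$, in an explicit weight. If $9\mid N$
then every odd regular prime is $7$ modulo $12$. The multiples of $32$ are the
only levels at which all primes are made irregular by residual representations
with small image.
\end{abstract}

\maketitle

\section{Introduction}\label{secInt}

Let $p$ be an odd prime and let $N$ be a positive integer prime to $p$. We fix
an embedding $\overline\QQ\hookrightarrow\QQp$, normalize the valuation by
$v_p(p)=1$, and write $\mm$ for the maximal ideal of $\ZZp$. By an
\emph{eigenform on $\Gamma_0(N)$} we mean a normalized cuspidal newform $f$ with
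trivial character and with level dividing $N$. Its weight is even. Its
\emph{slope} is $v_p(a_p(f))$, and
$\rb_f\colon G_\QQ\to\GL_2(\FFp)$ denotes its semi-simplified residual
representation. The prime $p$ is \emph{$\Gamma_0(N)$-regular} if
$\rb_f|_{G_{\QQ_p}}$ is reducible for every eigenform $f$ on $\Gamma_0(N)$ of
every weight (see \cite{Buz05} and \cite{BG16}).

\textbf{The question.}
Regularity is the hypothesis of Buzzard's conjecture \cite{Buz05}, which
predicts all of the slopes and implies that they are integers. It is also the
hypothesis of the ghost conjecture of Bergdall and Pollack \cite{BP19}. In level
one the smallest irregular prime is $59$. For given $p$ and $N$, regularity
amounts to the non-vanishing modulo $p$ of about $p/4$ determinants of $T_p$. If
these behaved randomly then a positive proportion of primes would be regular.
Forms with complex multiplication give an evident obstruction at inert primes,
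but that obstruction never affects the primes that split in all of the relevant
quadratic fields. This suggests the following question.

\begin{question}\label{MAINQ}
Is there, for every $N$, a $\Gamma_0(N)$-regular prime? Are there infinitely
many?
\end{question}

\textbf{Known results.}
Most of the literature concerns the consequences of regularity. The local form
of integrality is a conjecture of Breuil, Buzzard, and Emerton. Cases of it in
small slope are due to Arsovski \cite{Ars17} and to Bhattacharya, Ghate, and
Vangala \cite{BGV26}. Liu, Truong, Xiao, and Zhao \cite{LTXZ23} prove it, along
with the ghost conjecture, for very generic reducible representations when
$p\geqslant 11$, and Wang \cite{Wan26} treats further cases of the ghost
conjecture. In the opposite direction, Bergdall and Pollack \cite{BP17} show that
an irregular prime always gives a slope strictly between $0$ and $1$.
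Lemma~\ref{lemSlope} below is an instance of their result.

Dihedral representations have been a standard source of modulo $p$ eigenforms
since \cite{Ser87}; see also \cite{Wie04}. The special role of the weights
$\frac{p+1}2$ and $\frac{p+3}2$ for representations induced from a quadratic
field ramified at $p$ is also well known, and it appears for example in
\cite{KW09}. We are not aware of an earlier application of these facts to
question~\ref{MAINQ}.

\textbf{The main theorem in this article.}
For a fundamental discriminant $D$ let
\[\textstyle c(D)=\prod_{q\mid D}q^{3v_q(D)-1},\]
so that $c(-3)=9$, $c(-4)=32$, $c(-7)=49$, and $c(-8)=256$. Let $h'(D)$ be the
prime-to-$p$ part of the class number of $\QQ(\sqrt D)$.

\begin{theorem}\label{MAINTHM}
Suppose that $D<0$ is a fundamental discriminant such that $c(D)\mid N$. Suppose
also that $p\geqslant5$ or that $N$ is even.
\begin{enumerate}
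\item If $p\equiv1\bmod 4$ then there are at least $\frac12h'(Dp)$ eigenforms on
$\Gamma_0(N)$ of weight $\frac{3p+1}2$ that have slope in the interval $(0,1)$
and pairwise non-isomorphic residual representations.
\item If $\leg Dp=-1$ then there is an eigenform on $\Gamma_0(N)$ of weight
$p+3$ that has slope in $(0,1)$.
\end{enumerate}
In both cases $p$ is $\Gamma_0(N)$-irregular. In particular, if $32\mid N$ then
no prime is $\Gamma_0(N)$-regular, and a non-integer slope occurs at every prime
not dividing $N$.
\end{theorem}

Thus the answer to question~\ref{MAINQ} is negative. Part (2) is the familiar
obstruction from complex multiplication. The new content is part (1), which
holds whether or not $p$ splits in $\QQ(\sqrt D)$. For fixed $D$ and large $p$
the class number of $\QQ(\sqrt{Dp})$ is less than $p$, so by Siegel's theorem
part (1) produces $\gg_{D,\epsilon}p^{1/2-\epsilon}$ eigenforms. Taking $D=-3$
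shows that if $9\mid N$ then every odd regular prime is $7$ modulo $12$.
Section~\ref{secFinal} contains a converse.

The theorem is modest in scope and its proof is short. It falls short of the
central problems in this area: it proves no new case of the conjectures
mentioned above, it says nothing about squarefree levels, and it does not decide
whether any level has infinitely many regular primes.

\section{Crystalline representations}\label{secCrys}

Let $I_p\subset G_{\QQ_p}$ be the inertia group, let $\omega$ be the modulo $p$
cyclotomic character, and let $\omega_2$ be the fundamental character of level
two, so that $\omega_2^{p+1}=\omega$ on $I_p$. For $p+1\nmid m$ let
$\ind(\omega_2^m)$ be the irreducible representation of $G_{\QQ_p}$ with
determinant $\omega^m$ whose restriction to $I_p$ is
$\omega_2^m\oplus\omega_2^{pm}$.

For $k\geqslant2$ and $a\in\mm$ let $V_{k,a}$ be the irreducible crystalline
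representation of \cite[section~3.1]{Bre03}. It has Hodge--Tate weights
$(0,k-1)$, and Frobenius on $D_{\mathrm{cris}}(V_{k,a}^*)$ has characteristic
polynomial $X^2-aX+p^{k-1}$. Let $\overline V_{k,a}$ be its semi-simplified
reduction.

Let $f$ be an eigenform on $\Gamma_0(N)$ of weight $k$. Then
$\det\rb_f=\omega^{k-1}$. If the slope of $f$ is zero then $\rb_f|_{G_{\QQ_p}}$
is reducible, and if the slope is positive then
\begin{equation}\label{eqLocal}
(\rb_f|_{G_{\QQ_p}})^{\mathrm{ss}}\cong\overline V_{k,a_p(f)}
\end{equation}
(see \cite{Sch90} and \cite[section~6]{Bre03}). We need the following part of
the classification due to Berger and Breuil
(\cite[theorem~3.2.1]{Ber10}).

\begin{theorem}\label{thmTable}
If $2\leqslant k\leqslant p+1$ then
$\overline V_{k,a}\cong\ind(\omega_2^{k-1})$. If $p+3\leqslant k\leqslant2p$
then $\overline V_{k,a}$ is
\[\left\{\begin{array}{ll}
\ind(\omega_2^{k-p})&\text{if }0<v_p(a)<1,\\[2pt]
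\text{reducible}&\text{if }v_p(a)=1,\\[2pt]
\ind(\omega_2^{k-1})&\text{if }v_p(a)>1.
\end{array}\right.\]
\end{theorem}

\begin{lemma}[cf.\ \cite{BP17}]\label{lemSlope}
Suppose that $p\geqslant5$ or that $N$ is even. Let $f$ be an eigenform on
$\Gamma_0(N)$ of positive slope and of weight $k$, where
$4\leqslant k\leqslant p+1$. Then $p$ is $\Gamma_0(N)$-irregular, and there is
an eigenform $g$ on $\Gamma_0(N)$ of weight $k+p-1$ and slope in $(0,1)$ such
that $\rb_g\cong\rb_f$.
\end{lemma}

\begin{proof}
Equation~\eqref{eqLocal} and theorem~\ref{thmTable} give
$\rb_f|_{G_{\QQ_p}}\cong\ind(\omega_2^{k-1})$, so $p$ is irregular.

There is a modular form $A$ of weight $p-1$ on $\Gamma_0(N)$ whose Fourier
expansion is $p$-integral and congruent to $1$ modulo $p$. For $p\geqslant5$ we
take $E_{p-1}$, and for $p=3$ we take $2E_2(2z)-E_2(z)$. The Deligne--Serre
lifting lemma \cite[lemme~6.11]{DS74}, applied to $Af$, gives an eigenform $g$
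on $\Gamma_0(N)$ of weight $k+p-1$ such that $\rb_g\cong\rb_f$.

The weight of $g$ lies between $p+3$ and $2p$. Since $\rb_g|_{G_{\QQ_p}}$ is
irreducible, the slope of $g$ is neither $0$ nor $1$. If it were greater than
$1$ then theorem~\ref{thmTable} would give
$\ind(\omega_2^{k+p-2})\cong\ind(\omega_2^{k-1})$. Then $p^2-1$ would divide one
of the numbers
\[(k+p-2)-(k-1)=p-1,\qquad p(k-1)-(k+p-2)=(p-1)(k-2).\]
Both of them lie strictly between $0$ and $p^2-1$, so this is impossible.
\end{proof}

\section{Serre's conjecture}\label{secSerre}

For an odd irreducible representation $\rho\colon G_\QQ\to\GL_2(\FFp)$, let
$N(\rho)$ be its prime-to-$p$ Artin conductor and let $k(\rho)$ be its weight in
the sense of \cite{Ser87}. The only case of the definition of $k(\rho)$ that we
use is
\begin{equation}\label{eqWeight}
k(\rho)=m+1\quad\text{if }\rho|_{I_p}\cong\omega_2^m\oplus\omega_2^{pm}
\text{ with }1\leqslant m\leqslant p-1.
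\end{equation}
If $\rho\cong\rb_f$ for an eigenform $f$ on $\Gamma_0(N)$ then
$N(\rho)\mid N$ (see \cite{Car89}). Conversely, we have the following form of
Serre's conjecture, which is proved in \cite{KW09} (see \cite{Car89} for the
assertion about the character). We only apply it to dihedral representations.

\begin{theorem}\label{thmSerre}
Suppose that $p\geqslant5$, that $\rho$ is odd and irreducible, and that
$\det\rho$ is a power of $\omega$. Then $\rho\cong\rb_f$ for an eigenform $f$ on
$\Gamma_0(N(\rho))$ of weight $k(\rho)$.
\end{theorem}

\section{Induced representations}\label{secInd}

Let $K$ be a quadratic field with discriminant $D_K$ and quadratic character
$\varepsilon=\prod_v\varepsilon_v$. We identify continuous characters
$\chi\colon G_K\to\FFp^\times$ with characters of the id\`ele class group, and
we write $\chi^c$ for the conjugate of $\chi$. The image of
$\rho=\Ind_{G_K}^{G_\QQ}\chi$ has order prime to $p$. Thus its determinant and
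its conductor can be computed from the Teichm\"uller lift of $\chi$ by the usual
formulas:
\begin{equation}\label{eqInd}
\det\rho=\varepsilon\cdot\chi|_{\mathbb A_\QQ^\times},\qquad
v_q(N(\rho))=v_q(D_K)+v_q(\mathrm N\ff_\chi)\quad\text{for }q\ne p.
\end{equation}
Here $\ff_\chi$ is the conductor of $\chi$.

\begin{lemma}\label{lemCond}
Let $q\neq p$ be a prime such that $d=v_q(D_K)>0$, and let $\qq$ be the prime of
$K$ above $q$. The smallest conductor exponent of a character
$\OO_{K,\qq}^\times\to\FFp^\times$ that agrees with $\varepsilon_q$ on
$\ZZ_q^\times$ is $2d-1$, and the same is true for complex characters.
Consequently, if $\rho=\Ind_{G_K}^{G_\QQ}\chi$ and $\det\rho$ is unramified at
$q$, then $q^{3d-1}\mid N(\rho)$.
\end{lemma}

\begin{proof}
The conductor exponent of $\varepsilon_q$ is $d$, and for $n\geqslant1$ we have
\[\ZZ_q^\times\cap(1+\qq^n\OO_{K,\qq})=1+q^{\lceil n/2\rceil}\ZZ_q.\]
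So $\varepsilon_q$ is trivial on this intersection if and only if
$n\geqslant2d-1$. In that case $\varepsilon_q|_{\ZZ_q^\times}$ extends to
$(\OO_K/\qq^n)^\times$, because the groups $\FFp^\times$ and
$\mathbb C^\times$ are divisible. The last assertion follows
from~\eqref{eqInd}.
\end{proof}

\section{Proof of theorem~\ref{MAINTHM}}\label{secProof}

For the rest of this section and the next, $D<0$ is a fundamental discriminant
such that $c(D)\mid N$. In particular $p\nmid D$. Part (1) of the theorem rests
on the following proposition.

\begin{proposition}\label{MAINPROP}
Suppose that $p\equiv1\bmod4$. There are at least $\frac12h'(Dp)$ pairwise
non-isomorphic representations $\rho\colon G_\QQ\to\GL_2(\FFp)$, induced from
$\QQ(\sqrt{Dp})$, such that $\rho|_{G_{\QQ_p}}$ is irreducible and
\[\rho|_{I_p}\cong\omega_2^{(p+1)/2}\oplus\omega_2^{p(p+1)/2},\qquad
\det\rho=\omega^{(p+1)/2},\qquad N(\rho)=c(D).\]
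\end{proposition}

\begin{proof}[Proof that proposition~\ref{MAINPROP} implies
theorem~\ref{MAINTHM}]
(1) The integer $\frac{p+1}2$ is odd, so each $\rho$ in the proposition is odd.
By~\eqref{eqWeight} and theorem~\ref{thmSerre}, it comes from an eigenform on
$\Gamma_0(N)$ of weight $\frac{p+3}2$. This eigenform has positive slope because
$\rho|_{G_{\QQ_p}}$ is irreducible. As $4\leqslant\frac{p+3}2\leqslant p+1$,
lemma~\ref{lemSlope} shows that $p$ is irregular, and that $\rho$ also comes
from an eigenform of weight $\frac{3p+1}2$ and slope in $(0,1)$.

(2) Let $K=\QQ(\sqrt D)$ and $\ff=\prod_{q\mid D}\qq^{2v_q(D)-1}$. We claim that
there is a complex character $\eta$ of $(\OO_K/\ff)^\times$ such that
\[\eta(n)=\leg Dn\text{ for }n\in\ZZ\text{ prime to }D,\qquad
\eta(u)u^3=1\text{ for }u\in\OO_K^\times.\]
Lemma~\ref{lemCond} provides a character with the first property, and any such
character has $\eta(-1)=-1$. This proves the claim when $D<-4$. It also proves
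it when $D=-3$, since the cube roots of unity are congruent to $1$ modulo $\ff$.
When $D=-4$ the map $\OO_K^\times\to(\OO_K/\ff)^\times$ is an isomorphism, and
we take $\eta$ to be its inverse.

Hence there is a Hecke character $\psi$ modulo $\ff$ such that
$\psi(x\OO_K)=\eta(x)x^3$ for $x$ prime to $\ff$. By the theorem of Hecke and
Shimura (see \cite[section~3]{Rib77}), the series
\[\textstyle\sum_{(\mathfrak a,\ff)=1}\psi(\mathfrak a)\,
e^{2\pi i\,\mathrm N(\mathfrak a)z}\]
is a cuspidal Hecke eigenform of weight $4$, level $|D|\,\mathrm N\ff=c(D)$, and
trivial character. Its $p$th coefficient is zero because $p$ is inert in $K$.
Now we apply lemma~\ref{lemSlope} to the associated newform.

Finally, suppose that $32\mid N$ and take $D=-4$. Every prime not dividing $N$
is odd, so it is either $1$ modulo $4$ or inert in $\QQ(i)$.
\end{proof}

\section{Proof of proposition~\ref{MAINPROP}}\label{secProof2}

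Let $K=\QQ(\sqrt{Dp})$. Since $p\equiv1\bmod4$, the discriminant of $K$ is $Dp$.
This is at most $-15$, so $\OO_K^\times=\{\pm1\}$. Let $\pp$ be the prime above
$p$, and let $L=K_\pp$. The field $L$ is a ramified quadratic extension of
$\QQ_p$ with uniformizer $\varpi=\sqrt{Dp}$. Let $I_L$ be its inertia group and
let
\[\omega_L\colon I_L\to\FF_p^\times,\qquad
g\mapsto g(\varpi^{1/(p-1)})/\varpi^{1/(p-1)}\bmod\mm,\]
be its fundamental character of level one.

\emph{Construction of the characters.}
Let $\chi_\pp$ be the character of $\OO_L^\times$ that corresponds to $\omega_L$
by local class field theory. It is reduction modulo $\varpi$ or the inverse of
that map, depending on the normalization of the reciprocity map. In either case
\begin{equation}\label{eqSign}
\chi_\pp(-1)=-1.
\end{equation}
For each $q\mid D$ we use lemma~\ref{lemCond} to choose a character $\chi_\qq$
of $\OO_{K,\qq}^\times$ that has conductor exponent $2v_q(D)-1$ and agrees with
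$\varepsilon_q$ on $\ZZ_q^\times$. Let
\[\textstyle\chi_0=\chi_\pp\prod_{q\mid D}\chi_\qq\colon
\widehat\OO_K^\times\to\FFp^\times.\]
We have $\varepsilon_\infty(-1)=-1$ and $\varepsilon_p(-1)=\leg{-1}p=1$. The
product formula for $\varepsilon$ therefore gives
$\prod_{q\mid D}\varepsilon_q(-1)=-1$. Together with~\eqref{eqSign} this shows
that $\chi_0(-1)=1$. In view of the exact sequence
\[1\to\widehat\OO_K^\times/\{\pm1\}\to
\mathbb A_K^\times/K^\times\mathbb C^\times\to\Cl(K)\to1\]
and the divisibility of $\FFp^\times$, the character $\chi_0$ has exactly
$h'(Dp)$ extensions $\chi$ to the middle group. For each of them let
$\rho=\Ind_{G_K}^{G_\QQ}\chi$. Since $\rho|_{G_K}=\chi\oplus\chi^c$, at most two
extensions give the same $\rho$. So we obtain at least $\frac12h'(Dp)$
isomorphism classes.

\emph{The restriction to $G_{\QQ_p}$.}
The prime $p$ does not split in $K$, so $\rho|_{G_{\QQ_p}}$ is induced from the
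local component of $\chi$ on $L^\times$, which we again call $\chi_\pp$. The
conjugate of $\varpi$ is $-\varpi$, and~\eqref{eqSign} gives
\[\chi_\pp^c(\varpi)=\chi_\pp(-\varpi)=-\chi_\pp(\varpi).\]
Thus $\chi_\pp^c\ne\chi_\pp$, and $\rho|_{G_{\QQ_p}}$ is irreducible.

\emph{The restriction to $I_p$.}
For $x\in\QQp^\times$ the character $g\mapsto g(x)/x\bmod\mm$ of $I_p$ depends
only on $v_p(x)$, and it is $\omega_2$ when $v_p(x)=\frac1{p^2-1}$. Since
\[\textstyle v_p(\varpi^{1/(p-1)})=\frac1{2(p-1)}
=\frac{p+1}2\cdot\frac1{p^2-1},\]
the character $\omega_L$ is the restriction of $\omega_2^{(p+1)/2}$. The
subgroup $I_L\subset I_p$ is the kernel of the quadratic character
$\omega_2^{(p^2-1)/2}$. Therefore
\[\rho|_{I_p}\cong\Ind_{I_L}^{I_p}\omega_L
\cong\omega_2^{(p+1)/2}\oplus\omega_2^{(p+1)/2+(p^2-1)/2}
=\omega_2^{(p+1)/2}\oplus\omega_2^{p(p+1)/2}.\]

\emph{The determinant and the conductor.}
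By~\eqref{eqInd} and the choice of the characters $\chi_\qq$, we have
$N(\rho)=c(D)$, and $\det\rho$ is unramified at all primes other than $p$. On
$I_p$ the determinant is $\omega_2^{(p+1)^2/2}=\omega^{(p+1)/2}$. So
$\omega^{-(p+1)/2}\det\rho$ is a character of $G_\QQ$ that is unramified at
every prime, and hence it is trivial. \qed

\section{Final remarks}\label{secFinal}

We close by showing that theorem~\ref{MAINTHM} accounts for all irregular primes
that come from imaginary quadratic fields, and that the condition $32\mid N$
cannot be weakened by using other representations with small image.

\begin{theorem}\label{thmConverse}
Suppose that $p\geqslant5$ and that $f$ is an eigenform on $\Gamma_0(N)$ such
that $\rb_f|_{G_{\QQ_p}}$ is irreducible.
\begin{enumerate}
\item If $\rb_f$ is induced from an imaginary quadratic field, then there is a
fundamental discriminant $D<0$ such that $c(D)\mid N$ and either
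$p\equiv1\bmod4$ or $\leg Dp=-1$.
\item Suppose that $32\nmid N$, that $p\equiv7\bmod8$, and that $p$ is a square
modulo every odd prime $q$ such that $q^2\mid N$. Then the image of $\rb_f$
contains a conjugate of $\SL_2(\FF_p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\rb_f|_{I_p}\cong\omega_2^m\oplus\omega_2^{pm}$. The weight $k$ of $f$ is
even and $m\equiv k-1\bmod p-1$, so $m$ is odd. The projective image of $I_p$ is
cyclic of order
\[e=(p+1)/\gcd(m,p+1),\]
and therefore
\begin{equation}\label{eqTwo}
v_2(e)=v_2(p+1).
\end{equation}

(1) Let $\rb_f=\Ind_{G_K}^{G_\QQ}\chi$ with $K$ imaginary. Local irreducibility
implies that $p$ does not split in $K$. If $p$ is inert then $c(D_K)\mid N$ by
lemma~\ref{lemCond}, and we take $D=D_K$.

Suppose that $p$ ramifies. The restriction of $\chi$ to the units at the prime
above $p$ factors through the residue field $\FF_p$, on which conjugation acts
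trivially. So $\chi/\chi^c$ is unramified there, and a subgroup of index two in
$I_p$ acts by scalars. Hence $e\leqslant2$, and~\eqref{eqTwo} gives
$p\equiv1\bmod4$. Then $D=D_K/p$ is a negative fundamental discriminant, and
$c(D)\mid N$ by lemma~\ref{lemCond}.

(2) Suppose that the conclusion fails. Since $\rb_f$ is irreducible and
$p\geqslant7$, Dickson's classification shows that its projective image is
dihedral or is one of $A_4$, $S_4$, $A_5$. By~\eqref{eqTwo} we have $8\mid e$,
and none of the last three groups has an element of order $8$. So the projective
image is dihedral. Its cyclic subgroup of index two cuts out a quadratic field
$K$, real or imaginary, from which $\rb_f$ is induced. As $e>2$, this cyclic
subgroup contains the image of $I_p$, so $p$ is unramified in $K$.

Lemma~\ref{lemCond} now gives $c(D_K)\mid N$. Since $32\nmid N$, the
discriminant $D_K$ is odd. Thus it is a product of numbers
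$q^*=(-1)^{(q-1)/2}q$ with $q$ an odd prime such that $q^2\mid N$. By quadratic
reciprocity $\leg{q^*}p=\leg pq=1$ for each of these primes. So $p$ splits in
$K$, which contradicts the irreducibility of $\rb_f|_{G_{\QQ_p}}$.
\end{proof}

The primes in part (2) have positive density, by Dirichlet's theorem. The
representations used in section~\ref{secProof} all have image of order prime to
$p$. Consequently $32\mid N$ if and only if, for all sufficiently large $p$,
there is an eigenform on $\Gamma_0(N)$ whose residual representation is
irreducible at $p$ and has image of order prime to $p$. At every other level,
question~\ref{MAINQ} involves representations with large image, and the method
of this article does not decide it.

\end{document}
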